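\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\af}{\mathbf A_f}
\newcommand{\fo}{\mathfrak o}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ssimp}{\mathrm{ss}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
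\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Vect}{Vect}

\title{Chern classes of automorphic vector bundles\\ by reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Esnault and Harris which lifts the Chern classes of automorphic vector bundles to the $\ell$-adic cohomology of the minimal compactification of a Shimura variety of Hodge type, invariantly under a $p$-adic Galois group. The proof takes place at finite level and in the category of schemes. It uses neither perfectoid spaces nor $p$-adic comparison theorems.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

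Let $S$ be a Shimura variety of neat level, with reflex field $E$. Write $S^{\min}$ for its minimal compactification, and $\varphi\colon S_\Sigma\to S^{\min}$ for the resolution given by a smooth projective toroidal compactification. An automorphic vector bundle $\CE$ extends canonically to a vector bundle $\CE^\can$ on $S_\Sigma$ \cite{Mum77,Har89}. As a rule $\CE^\can$ is not a pullback from $S^{\min}$, but its Chern classes are. With complex coefficients this is due to Goresky and Pardon \cite{GP02}; Looijenga \cite{Loo17} shortened their proof and showed that their lifts need not be rational. Esnault and Harris \cite{EH19} obtained the following $\ell$-adic statement, which we prove again here.

\begin{thm}[Theorem~\ref{thm:classes}, Theorem~\ref{thm:pullback}]\label{thm:main}
Suppose that $S$ is of Hodge type and that $\CE$ is defined over $E$. Fix distinct primes $p$ and $\ell$, a place $w$ of $E$ above $p$, and an algebraic closure $\bar\QQ_p$ of $E_w$. There are canonically defined classes
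\[
c_n(\CE)\in H^{2n}\bigl(S^{\min}_{\bar\QQ_p},\QQ_\ell(n)\bigr)^{\Gal(\bar\QQ_p/E_w)}.
\]
They are contravariant in the level and in the Shimura datum, they satisfy the Whitney formula, and the Hecke algebra acts on them through the volume character. For every $\Sigma$, the class $\varphi^*c_n(\CE)$ is the $n$-th Chern class of $\CE^\can$, and is therefore fixed by $\Gal(\bar\QQ/E)$.
\end{thm}

We also obtain the refinement with $\ZZ_\ell$-coefficients given in \cite{EH19} for levels which are pro-$p$ at $p$. The Hecke operators at $p$ and at the ramified places are allowed.

\medskip

The proof in \cite{EH19} rests on Scholze's perfectoid minimal compactification and its Hodge--Tate period map \cite{Sch15}, an approach also suggested by Nair \cite[\S0.4]{Nai14}. It further needs the comparison of torsors of Caraiani and Scholze \cite{CS17}, the perfectoid toroidal compactification of Pilloni and Stroh \cite{PS16}, Chern classes on perfectoid spaces, and an auxiliary perfectoid cover of $S_\Sigma$. Later work on toroidal compactifications at infinite level \cite{Lan22,BP21} makes the auxiliary cover unnecessary, but leaves the perfectoid foundations in place. We use none of these results. Our inputs are the classical theory of compactifications recalled in Section~\ref{sec:gen}, proper base change, cohomological descent, and basic facts on finite flat group schemes.

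\medskip

The method is as follows. Let $V$ be a vector bundle on $S_\Sigma$ of degree zero on the curves contracted by $\varphi$. Suppose that $V$ extends to some projective model over $\bar\ZZ_p$, with globally generated reduction. The reduced special fibre then maps to a Grassmannian. Since degrees are constant in flat families, this map is constant on the specialization of every fibre of $\varphi$. That is enough to define a homomorphism from the cohomology of the Grassmannian to the cohomology of $S^{\min}$, and hence to lift the Chern classes of $V$. The same observation on degrees handles direct summands. Applied on $S_\Sigma\times\PP^1$, it shows that the lifts depend only on the isomorphism class of $V$, and this gives all the functorial properties, Galois invariance included. These arguments occupy Section~\ref{sec:descent} and do not involve Shimura varieties.

Every irreducible automorphic bundle is a summand of a tensor construction on the Hodge bundle. So it remains to find, at one sufficiently deep level, an extension of the Hodge bundle with globally generated reduction. The generating sections are the differentials of the characters of the $p^m$-torsion of the semi-abelian scheme (Section~\ref{sec:hodge} and Appendix~\ref{sec:app}).

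\medskip

This last construction is not new. It is the modification $\omega^{\rm mod}$ of the Hodge bundle which Pilloni and Stroh use at finite level in \cite[\S1]{PS16}, and the estimate behind it is a weak form of a theorem of Fargues \cite{Far11}. We prove what we need of both. The contribution of this note is the descent argument of Section~\ref{sec:descent}, which makes the finite level sufficient. In that section, the study of a bundle through its reductions on varying models is in the spirit of Deninger and Werner \cite{DW20}. The argument on $\PP^1$ imitates the proof that Chern forms are independent of the connection up to exact forms, as used in \cite[\S2]{Loo17}. In characteristic $p$, van der Geer and Looijenga \cite{GL19} have lifted the Chern classes of the Hodge bundle to the minimal compactification of the Siegel variety by a different method, based on Ekedahl--Oort strata. Theorem~\ref{thm:main} makes no assertion of uniqueness, and we do not compare our classes with those of \cite{GP02,EH19,GL19}.

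\section{Generalities on compactifications and canonical extensions}\label{sec:gen}

Put $F=\bar\QQ_p$ and fix an embedding $\bar\QQ\hookrightarrow F$. Let $(G,X)$ be a Shimura datum of Hodge type, $E$ its reflex field, and $w$ the induced place of $E$. Varieties and bundles are taken over $F$ unless we say otherwise. Vector bundles have constant rank.

Let $\Vect_G(\hat X)$ be the category of $G$-equivariant vector bundles on the compact dual $\hat X=G/P$. It is equivalent to the category of representations of $P$. Its semisimple objects are the representations of the Levi quotient $M$, which is the centralizer of a Hodge cocharacter. We write $\CE^\ssimp$ for the semisimplification of $\CE$. A morphism $u$ of Shimura data respects Hodge cocharacters, hence unipotent radicals, so that $u^*(\CE^\ssimp)\simeq(u^*\CE)^\ssimp$.

Level subgroups $K\subset G(\af)$ are neat. Fans $\Sigma$ are admissible in the sense of \cite{Pin90}, smooth and projective; any two have a common refinement of the same kind. We write $S_K$ for the Shimura variety, and $S_K^{\min}$ and $S_{K,\Sigma}$ for its minimal and toroidal compactifications. We use the following classical facts. For the first three see \cite{BB66}, \cite[Chapters 6, 9 and 12]{Pin90}, \cite[Theorem 4.8]{Har85} and \cite{Har89}.

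\begin{itemize}
\item[(S1)] The variety $S_K^{\min}$ is normal and projective, and $S_{K,\Sigma}$ is smooth and projective. The identity of $S_K$ extends to a birational morphism $\varphi\colon S_{K,\Sigma}\to S_K^{\min}$, whose fibres are connected by Zariski's main theorem. If $K_1\subset K$ is open and normal, then $S_K^{\min}$ is the quotient of $S_{K_1}^{\min}$ by $K/K_1$. All of this is defined over $E$.

\item[(S2)] The canonical extension $\CE\mapsto\CE^\can$ is an exact tensor functor from $\Vect_G(\hat X)$ to vector bundles on $S_{K,\Sigma}$. It is defined over $E$, so it commutes with conjugation by $\Gal(F/E_w)$.

\item[(S3)] Let $u\colon(G',X')\to(G,X)$ be a morphism, let $h\in G(\af)$, and suppose $h^{-1}u(K')h\subset K$. The map $[x,a]\mapsto[u(x),u(a)h]$ extends to a morphism $t\colon S'^{\,\min}_{K'}\to S_K^{\min}$, which we call \emph{standard}. Given $\Sigma$, it also extends to $t\colon S'_{K',\Sigma'}\to S_{K,\Sigma}$ for every sufficiently fine $\Sigma'$, and then $t^*\CE^\can\simeq(u^*\CE)^\can$. Changes of level and refinements of fans are special cases.

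\item[(S4)] The Siegel variety of genus $g$ and principal level $N\ge3$ has a toroidal compactification which extends to a smooth projective scheme over $\ZZ[1/N]$. The universal abelian scheme extends to a semi-abelian scheme $\CA$ over it. In characteristic zero, the bundle $\omega_\CA$ of invariant differentials is the canonical extension of the Hodge bundle, and a positive power of $\det\omega_\CA$ is the pullback of a line bundle on the minimal compactification. See \cite[IV.6.7, V.2.5, V.5.8, VI.4]{FC90}, and \cite{Lan12} for the comparison with the analytic construction.
\end{itemize}

For $h\in G(\af)$, let $t_1,t_h\colon S^{\min}_{K\cap hKh^{-1}}\to S_K^{\min}$ be the standard morphisms given by $u={\rm id}$ and by the elements $1$ and $h$. They are finite surjective morphisms of normal varieties, so they have trace maps in \'etale cohomology. The Hecke operator of $h$ is $T(h)=t_{h*}t_1^*$. The \emph{volume character} sends $T(h)$ to its eigenvalue on constant functions, which is $\deg t_h$.

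\section{Chern classes along a contraction}\label{sec:descent}

\subsection{Models and specialization}

Let $\fo$ be the valuation ring of $F$ and $k$ its residue field. For a projective scheme $Y$ over $F$ or $k$, put $H^{2*}(Y)=\bigoplus_nH^{2n}(Y,\ZZ_\ell(n))$. The letter $c$ denotes the total Chern class. We write $\Gr(\CF)$ for the relative Grassmannian of locally free quotients of a sheaf $\CF$, of the rank dictated by the context.

A \emph{model} of a projective $F$-scheme $Z$ is a flat projective $\fo$-scheme $\CZ$ with generic fibre $Z$. It is defined over the integers of a finite extension of $\QQ_p$. We write $\bar\CZ$ for its \emph{reduced} special fibre, and $\bar\CV$ for the restriction to $\bar\CZ$ of a vector bundle $\CV$ on $\CZ$. We shall use three elementary facts.

\begin{itemize}
\item[(M1)] The specialization map $\spe\colon Z(F)=\CZ(\fo)\to\bar\CZ(k)$ is surjective, by flatness.
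\item[(M2)] Given finitely many morphisms $Z\to Z_i$ and models of the $Z_i$, there is a model of $Z$ on which all the morphisms extend. One takes the closure of the graph.
\item[(M3)] Let $\CF$ be a finitely presented sheaf on $\CZ$, and $W$ a locally free quotient of $\CF|_Z$. There is a morphism $\pi\colon\CZ'\to\CZ$ of models of $Z$ such that $W$ extends to a locally free quotient $\CW$ of $\pi^*\CF$. One takes the closure of the section $Z\to\Gr(\CF)$ defined by $W$.
\end{itemize}

A \emph{contraction} is a surjective morphism $\varphi\colon Z\to Y$ of projective $F$-schemes with connected fibres. A morphism of contractions is a commutative square. We fix a contraction $\varphi$. If $\CZ$ is a model of $Z$ and $T$ is a projective $k$-scheme, we call a morphism $f\colon\bar\CZ\to T$ \emph{$\varphi$-constant} when $f(\spe z)$ depends only on $\varphi(z)$, for $z\in Z(F)$. No model of $Y$ is involved.

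\begin{lem}\label{lem:natural}
A $\varphi$-constant morphism $f\colon\bar\CZ\to T$ induces a homomorphism of graded rings $f^\natural\colon H^{2*}(T)\to H^{2*}(Y)$ with the following properties.
\begin{itemize}
\item[\rm(i)] If $\CV$ and $U$ are vector bundles on $\CZ$ and $T$ with $\bar\CV\simeq f^*U$, then $\varphi^*f^\natural c(U)=c(\CV|_Z)$.
\item[\rm(ii)] Let $(\varphi',\CZ',f')$ be a second such triple, and let $\alpha\colon Y'\to Y$, $\beta\colon\CZ'\to\CZ$, $\gamma\colon T'\to T$ satisfy $\varphi\beta=\alpha\varphi'$ on $Z'$ and $f\beta=\gamma f'$ on $\bar\CZ'$. Then $\alpha^*f^\natural=f'^{\,\natural}\gamma^*$. This also holds when $\alpha,\beta,\gamma$ are semilinear over an element of $\Gal(F/\QQ_p)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Z_j=Z\times_Y\dots\times_YZ$, with $j+1$ factors, and let $\CZ_j$ be its schematic closure in $\CZ\times_\fo\dots\times_\fo\CZ$. The $\CZ_j$ are models of the $Z_j$ and form a simplicial scheme with $\CZ_0=\CZ$. Compose $f$ with the $j+1$ projections $\bar\CZ_j\to\bar\CZ$. By (M1) for $\CZ_j$ and the hypothesis on $f$, these composites agree on $k$-points. As $\bar\CZ_j$ is reduced, they are equal. Thus $f$ defines an augmentation $\bar\CZ_\bullet\to T$. With coefficients $\ZZ/\ell^a(n)$ we obtain pullback maps
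\[
H^*(T)\longrightarrow H^*(\bar\CZ_\bullet)\xleftarrow{\ \sim\ }H^*(\CZ_\bullet)\longrightarrow H^*(Z_\bullet)\xleftarrow{\ \sim\ }H^*(Y).
\]
The second is bijective by proper base change over the henselian ring $\fo$, applied in each simplicial degree \cite[XII, 5.5]{SGA4}. The fourth is bijective by cohomological descent for the proper surjection $\varphi$ \cite[\S5.3]{Del74}. We define $f^\natural$ as the limit over $a$ of the composite.

Restriction to simplicial degree $0$ shows that $\varphi^*f^\natural$ is given by $H^*(T)\to H^*(\bar\CZ)\simeq H^*(\CZ)\to H^*(Z)$. This carries $c(U)$ successively to $c(\bar\CV)$, $c(\CV)$ and $c(\CV|_Z)$, which proves (i). In (ii), the morphism $\beta$ induces a morphism $\CZ'_\bullet\to\CZ_\bullet$ compatible with both augmentations, and the assertion is the functoriality of pullback.
\end{proof}

\subsection{Residual descent}

\begin{defn}
A \emph{residual descent} of a vector bundle $V$ on $Z$ consists of a model $\CZ$, a vector bundle $\CV$ on $\CZ$ extending $V$, a $\varphi$-constant morphism $f\colon\bar\CZ\to T$, a vector bundle $U$ on $T$, and an isomorphism $\bar\CV\simeq f^*U$. Its \emph{class} is $f^\natural c(U)\in H^{2*}(Y)$. If a residual descent exists, we say that $V$ \emph{descends residually}.
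\end{defn}

By (M2), a residual descent can be pulled back along a morphism of contractions. It can also be conjugated by an element of $\Gal(F/\QQ_p)$, since this group preserves $\fo$. By Lemma~\ref{lem:natural}(ii), its class is pulled back or conjugated accordingly. In the same way, two residual descents may always be assumed to share $\CZ$ and $f$, without change in their classes: pass to a common model and to the product of the two schemes $T$.

We call an integral closed curve in $Z$ \emph{vertical} if it lies in a fibre of $\varphi$.

\begin{lem}\label{lem:degree}
Let $f\colon\bar\CZ\to T$ be $\varphi$-constant, let $U$ and $\CW$ be vector bundles on $T$ and $\CZ$, and let $q\colon\bar\CZ\to\Gr(U)$ classify a surjection $f^*U\to\bar\CW$. Then $W=\CW|_Z$ has degree $\ge0$ on every vertical curve. All these degrees vanish if and only if $q$ is $\varphi$-constant. In that case $q$ and the universal quotient bundle define a residual descent of $W$.
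\end{lem}

\begin{proof}
Let $C$ be a vertical curve and $\CC$ its closure in $\CZ$. The curve $\bar\CC$ is connected, because $\CC$ is connected and proper over the henselian ring $\fo$. By (M1), $f$ sends $\bar\CC$ to a point. Hence $q$ sends $\bar\CC$ into one fibre of $\Gr(U)\to T$, and $\det\bar\CW|_{\bar\CC}$ is the pullback of the ample Pl\"ucker bundle of that fibre. By flatness,
\[
\deg W|_C=\sum_Dm_D\deg\bar\CW|_D,
\]
where $D$ runs over the irreducible components of $\bar\CC$, and $m_D>0$ is the multiplicity of $D$ in the special fibre. Each term is nonnegative, and vanishes exactly when $q$ is constant on $D$. So $\deg W|_C\ge0$, with equality exactly when $q\circ\spe$ is constant on $C(F)$. To conclude, note that a fibre of $\varphi$ is connected and projective, so that any two of its points are joined by a chain of vertical curves.
\end{proof}

Taking $\CW=\CV$ and $q=f$, we see that a bundle which descends residually has degree zero on vertical curves.

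\begin{prop}\label{prop:stable}
{\rm(i)} Suppose that $V$ has degree zero on vertical curves and extends, on some model, to a vector bundle $\CV$ with $\bar\CV$ globally generated. Then $V$ descends residually.

{\rm(ii)} The bundles which descend residually are stable under direct sums, tensor products, duals and direct summands.
\end{prop}

\begin{proof}
Part (i) is Lemma~\ref{lem:degree} with $T=\Spec k$. In (ii), the first three operations can be performed on $\CV$ and $U$. Now let $(\CZ,\CV,f,U)$ be a residual descent of $V=W_1\oplus W_2$. By (M3) we may assume that both $W_i$ extend to locally free quotients of $\CV$. By Lemma~\ref{lem:degree}, their degrees on a vertical curve are nonnegative. The sum of the two degrees is zero, so both vanish, and the same lemma shows that $W_1$ and $W_2$ descend residually.
\end{proof}

\begin{thm}\label{thm:descent}
All residual descents of a vector bundle $V$ have the same class $c^\varphi(V)\in H^{2*}(Y)$. One has
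\[
\varphi^*c^\varphi(V)=c(V),\qquad c^\varphi(V\oplus V')=c^\varphi(V)\,c^\varphi(V')
\]
whenever $V$ and $V'$ descend residually. The formation of $c^\varphi(V)$ commutes with pullback along morphisms of contractions and with conjugation by $\Gal(F/\QQ_p)$.
\end{thm}

\begin{proof}
Only the first assertion needs proof, since the others then follow from Lemma~\ref{lem:natural} and the remarks after the definition. Let $(\CZ,\CV_i,f,U_i)$, for $i=0,1$, be two residual descents of $V$. Consider the contraction $\psi=\varphi\times{\rm id}\colon Z\times\PP^1\to Y\times\PP^1$. With homogeneous coordinates $(x_0:x_1)$ on $\PP^1$, we have the surjection
\[
(V\oplus V)\boxtimes\CO\longrightarrow W:=V\boxtimes\CO(1),\qquad(v_0,v_1)\longmapsto x_0v_0+x_1v_1.
\]
Applying (M3) on $\CZ\times\PP^1$, we get a model $\CP$ of $Z\times\PP^1$, a morphism $\pi\colon\CP\to\CZ$, and an extension of $W$ to a locally free quotient $\CW$ of $\pi^*(\CV_0\oplus\CV_1)$. The morphism $f\pi\colon\bar\CP\to T$ is $\psi$-constant, and $W$ has degree zero on the curves contracted by $\psi$. By Lemma~\ref{lem:degree}, the classifying map $q\colon\bar\CP\to\Gr(U_0\oplus U_1)$ is $\psi$-constant. Let $U'$ be the universal quotient, and put
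\[
\xi=q^\natural c(U')\in H^{2*}(Y\times\PP^1).
\]

Let $e_0=(1:0)$ and $e_1=(0:1)$, and let $\CP_i$ be the schematic closure of $Z\times\{e_i\}$ in $\CP$. On $\CP_i$, the quotients $\CW$ and $\pi^*\CV_i$ of $\pi^*(\CV_0\oplus\CV_1)$ coincide, because they do so on the schematically dense generic fibre. Hence $q=s_if\pi$ on $\bar\CP_i$, where $s_i\colon T\to\Gr(U_0\oplus U_1)$ classifies the projection onto $U_i$. Lemma~\ref{lem:natural}(ii), applied to $\CP_i\to\CP$ and to $\CP_i\to\CZ$, gives
\[
\xi|_{Y\times\{e_i\}}=f^\natural s_i^*c(U')=f^\natural c(U_i).
\]
By the projective bundle formula, the left side does not depend on $i$.
\end{proof}

The bundle to which we apply Proposition~\ref{prop:stable}(i) is provided by the next statement, which is in substance due to Pilloni and Stroh \cite[\S1]{PS16}.

\begin{thm}\label{thm:hodge}
Let $\CZ$ be a model of a smooth projective $F$-scheme $Z$, and let $\CA$ be a semi-abelian scheme of relative dimension $g$ over $\CZ$. Put $m=4g+1$, and suppose that $\CA[p^m]$ is constant over a dense open subset of $Z$. Then $\omega_\CA|_Z$ extends, on some model of $Z$, to a vector bundle $\CW$ with $\bar\CW$ globally generated.
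\end{thm}

We postpone its proof to Section~\ref{sec:hodge}.

\section{Construction of the classes on the minimal compactification}\label{sec:classes}

We call a level $K$ \emph{deep} if some embedding of $(G,X)$ in a Siegel datum, of genus $g$ say, carries $K$ into the principal congruence subgroup of level $Np^{4g+1}$, for some $N\ge3$ prime to $p$.

\begin{prop}\label{prop:deep}
If $K$ is deep and $\Sigma$ is sufficiently fine, then $\CE^\can$ descends residually along $\varphi\colon S_{K,\Sigma}\to S_K^{\min}$ for every semisimple $\CE\in\Vect_G(\hat X)$.
\end{prop}

\begin{proof}
By (S3), for $\Sigma$ sufficiently fine, $S_{K,\Sigma}$ maps to the compactified Siegel variety of level $N$ in (S4). Since $p\nmid N$, the latter has a model over $\fo$ carrying $\CA$. By (M2) we can pull $\CA$ back to a model of $S_{K,\Sigma}$. Let $\omega$ be the restriction of $\omega_\CA$ to $S_{K,\Sigma}$. The group $\CA[p^{4g+1}]$ is constant over $S_K$, by the choice of level. A positive power of $\det\omega$ comes from $S_K^{\min}$, by (S3) and (S4), so $\omega$ has degree zero on vertical curves. By Theorem~\ref{thm:hodge} and Proposition~\ref{prop:stable}(i), $\omega$ descends residually.

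The group $M$ embeds in the Levi subgroup $\GL_g\times\Gm$ of $\GSp_{2g}$. It therefore has a faithful representation $\St\oplus\nu$, where $\St^\can\simeq\omega$ and $\nu$ is the similitude character. The line bundle $\nu^\can$ is a Tate twist of the structure sheaf, so it is trivial. As $M$ is reductive, each of its irreducible representations is a direct summand of some $\St^{\otimes a}\otimes(\St^\vee)^{\otimes b}\otimes\nu^{\otimes j}$, with $j\in\ZZ$ \cite[I, Proposition 3.1(a)]{DMOS82}. We conclude by (S2) and Proposition~\ref{prop:stable}(ii).
\end{proof}

Let $\Lambda$ be $\QQ_\ell$ or $\ZZ_\ell$. We call $K$ \emph{$\Lambda$-admissible} if it has a deep open normal subgroup whose index is invertible in $\Lambda$. Every level is $\QQ_\ell$-admissible. A level is $\ZZ_\ell$-admissible if its projection at $p$ is a pro-$p$ group and its projection away from $p$ lies in a principal congruence subgroup of level $N\ge3$ prime to $p$. This covers the levels at which \cite{EH19} constructs integral classes.

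\begin{thm}\label{thm:classes}
For every datum $(G,X)$ of Hodge type, every $\Lambda$-admissible level $K$ and every $\CE\in\Vect_G(\hat X)$, there is a class
\[
c(\CE)_K=\sum_nc_n(\CE)_K,\qquad c_n(\CE)_K\in H^{2n}(S_K^{\min},\Lambda(n)),
\]
whose definition depends neither on a fan nor on a symplectic embedding. These classes have the following properties.
\begin{itemize}
\item[\rm(1)] If $t$ is a standard morphism between Shimura varieties of Hodge type with $\Lambda$-admissible levels, then $t^*c(\CE)_K=c(u^*\CE)_{K'}$.
\item[\rm(2)] If $0\to\CE_1\to\CE\to\CE_2\to0$ is exact, then $c(\CE)_K=c(\CE_1)_K\,c(\CE_2)_K$.
\item[\rm(3)] For every $h\in G(\af)$, one has $T(h)\,c(\CE)_K=(\deg t_h)\,c(\CE)_K$.
\item[\rm(4)] For every $\sigma\in\Gal(F/E_w)$, one has $\sigma\bigl(c(\CE)_K\bigr)=c({}^\sigma\CE)_K$. In particular, if $\CE$ is defined over a field $L$ with $E_w\subset L\subset F$, then $c(\CE)_K$ is fixed by $\Gal(F/L)$.
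\end{itemize}
\end{thm}

\begin{proof}
We put $c(\CE)_K=c(\CE^\ssimp)_K$. Semisimplification commutes with $u^*$ and with conjugation, and turns exact sequences into direct sums. So we may assume that all bundles are semisimple.

Call a level $K$ \emph{adapted} to $\CE$ if $\CE^\can$ descends residually on $S_{K,\Sigma}$ for some $\Sigma$. For such $K$ we define $c(\CE)_K=c^\varphi(\CE^\can)$. By Theorem~\ref{thm:descent}, applied to a common refinement of two fans, this is independent of $\Sigma$. Let $t$ be a standard morphism, with $K$ adapted to $\CE$. By (S3) and the same theorem, $K'$ is adapted to $u^*\CE$ and
\begin{equation}\label{eq:adapted}
t^*c(\CE)_K=c(u^*\CE)_{K'}.
\end{equation}

Now let $K$ be $\Lambda$-admissible. By Proposition~\ref{prop:deep}, it has an open normal subgroup $K_1$ which is adapted to $\CE$ and has index invertible in $\Lambda$. By (S1), pullback is an isomorphism
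\begin{equation}\label{eq:invariants}
H^{2n}(S_K^{\min},\Lambda(n))\xrightarrow{\ \sim\ }H^{2n}(S_{K_1}^{\min},\Lambda(n))^{K/K_1}.
\end{equation}
The group $K/K_1$ acts by standard morphisms, so it fixes $c(\CE)_{K_1}$ by \eqref{eq:adapted}. We define $c(\CE)_K$ as the preimage of this class. Two choices of $K_1$ give the same result, by \eqref{eq:adapted} and \eqref{eq:invariants} applied to their intersection.

For (1), let $K_1'$ be the kernel of the homomorphism $K'\to K/K_1$, $a\mapsto h^{-1}u(a)h$. Its index is invertible in $\Lambda$, and it is adapted to $u^*\CE$. By \eqref{eq:adapted} the two sides of (1) agree at level $K_1'$, so they are equal. By \eqref{eq:invariants}, it is enough to prove (2) and (4) at a deep level. There they follow from Theorem~\ref{thm:descent}, together with (S1) and (S2). Finally $K\cap hKh^{-1}$ is $\Lambda$-admissible, as is every open subgroup of $K$. Thus (1) gives $t_1^*c(\CE)_K=t_h^*c(\CE)_K$, and applying $t_{h*}$ gives (3).
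\end{proof}

\begin{thm}\label{thm:pullback}
In the situation of Theorem~\ref{thm:classes}, for every fan $\Sigma$ one has
\[
\varphi^*c_n(\CE)_K=c_n(\CE^\can)\quad\text{in}\quad H^{2n}(S_{K,\Sigma},\Lambda(n))=H^{2n}(S_{K,\Sigma,\bar\QQ},\Lambda(n)).
\]
In particular $c_n(\CE)_K$ restricts on $S_K$ to the Chern class of the automorphic bundle. If $\CE$ is defined over $E$, then $\varphi^*c_n(\CE)_K$ is fixed by $\Gal(\bar\QQ/E)$.
\end{thm}

\begin{proof}
By the exactness in (S2), we may assume $\CE$ semisimple when proving the equality. Choose a deep open normal subgroup $K_1\subset K$ of index invertible in $\Lambda$. Choose $\Sigma_1$ so fine that Proposition~\ref{prop:deep} applies and that $t\colon S_{K_1,\Sigma_1}\to S_{K,\Sigma}$ is defined. By Theorem~\ref{thm:descent}, the equality holds after applying $t^*$. Now $t$ is a generically finite morphism of smooth projective varieties, and $t_*t^*$ is multiplication by its degree, which divides $[K:K_1]$. Hence $t^*$ is injective, and the equality follows. If $\CE$ is defined over $E$, then so is $\CE^\can$, which gives the last assertion.
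\end{proof}

\section{Reduction of the Hodge bundle}\label{sec:hodge}

We prove Theorem~\ref{thm:hodge}. The data, including the trivialization of $\CA[p^m]$, are defined over the integers of a finite extension $L$ of $\QQ_p$ containing the $p^m$-th roots of unity. In this section $\CZ$ denotes the scheme over that ring. Its normalization is finite and has the same generic fibre, and connected components can be treated separately. So we assume that $\CZ$ is normal and integral, with generic point $\eta$.

Put $\omega=\omega_\CA$ and $J=\CA[p^m]$, and let $e$ be the zero section. The group scheme $J$ is flat, separated and quasi-finite over $\CZ$, and $e^*\Omega^1_{J/\CZ}=\omega/p^m\omega$. Its fibre $J_\eta$ is constant. Let $\Xi=\Hom(J_\eta,\Gm)$ be the finite group of its characters.

\begin{lem}\label{lem:sections}
Every $\chi\in\Xi$, viewed as a rational function on $J$, is regular along the zero section. It thus defines a section $s_\chi=e^*(d\chi)\in H^0(\CZ,\omega/p^m\omega)$. For every $x\in\CZ(\fo)$, the quotient of $x^*\omega/p^mx^*\omega$ by the span of the $x^*s_\chi$ is killed by $p^{m-1}$.
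\end{lem}

\begin{proof}
Let $z$ be a closed point of $\CZ$, and let $R$ be the henselization of $\CO_{\CZ,z}$, which is a normal domain. Let $\Gamma$ be the connected component of the zero section in $J_R$. As $R$ is henselian, $\Gamma$ is a finite flat group scheme over $R$, and its ring is the henselization $B^h$ of $B=\CO_{J,e(z)}$.

A character $\chi\in\Xi$ restricts to a rational section of the Cartier dual $\Gamma^D$. Since $\Gamma^D$ is finite over the normal ring $R$, this section is regular. In other words, $\chi$ extends to a homomorphism $\Gamma\to\Gm$. So $\chi$ lies both in $B^h$ and in the total ring of fractions of $B$. By faithful flatness it lies in $B$. As $z$ was arbitrary, this proves the first assertion.

Now let $z$ be the point to which $x$ specializes. Since $\fo$ is henselian, $x$ factors through $\Spec R$. The generic fibre of $\Gamma$ is a subgroup of the constant group $J_\eta$, so all its characters come from $\Xi$. The sections defined by $\Xi$ therefore cover the generic fibre of $\Gamma^D$. They are closed and that fibre is dense, so they cover $\Gamma^D$. It follows that every character of $x^*\Gamma$ comes from $\Xi$. Moreover $\omega_{x^*\Gamma}=x^*\omega/p^mx^*\omega$, and $(x^*\Gamma)(F)$ is generated by $2g$ elements, being a finite subgroup of a semi-abelian variety of dimension $g$. By Proposition~\ref{prop:bound}, the quotient in question is killed by $p^{4g}=p^{m-1}$.
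\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
Let $\CF\subset\omega$ be the inverse image of the subsheaf of $\omega/p^m\omega$ generated by the $s_\chi$. It is coherent, it agrees with $\omega$ on the generic fibre, and the cokernel of $p^m\colon\omega\to\CF$ is globally generated. Extend scalars to $\fo$. By (M3), there are a model $\pi\colon\CZ'\to\CZ_\fo$ of $Z$ and a locally free quotient $\CW$ of $\pi^*\CF$ which extends $\omega|_Z$. It suffices to show that the composite
\begin{equation}\label{eq:zero}
\pi^*\omega\xrightarrow{\ p^m\ }\pi^*\CF\longrightarrow\bar\CW
\end{equation}
is zero, for then $\bar\CW$ is a quotient of $\pi^*(\CF/p^m\omega)$.

Since $\bar\CZ'$ is reduced, we may check this at its $k$-points. By (M1), each of these lifts to a point $x\in\CZ'(\fo)=\CZ(\fo)$. The module $x^*\CW$ is the quotient of $x^*\CF$ by its torsion, which is the image of $x^*\CF$ in $x^*\omega$. By Lemma~\ref{lem:sections}, this image contains $p^{m-1}x^*\omega$. Hence $p^mx^*\omega\subset p\,x^*\CW$, and \eqref{eq:zero} vanishes at the specialization of $x$.
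\end{proof}

\appendix
\section{Finite flat group schemes}\label{sec:app}

All group schemes here are commutative, finite and flat over $\fo$, of $p$-power order. Let $v$ be the valuation of $\fo$ with $v(p)=1$. A finitely presented torsion $\fo$-module has the form $\bigoplus_i\fo/a_i$. Its \emph{length} $\lambda=\sum_iv(a_i)$ is additive in exact sequences, and the module is killed by every element of valuation at least $\lambda$.

For a group scheme $\Gamma$, put $\omega_\Gamma=e^*\Omega^1_{\Gamma/\fo}$ and $d(\Gamma)=\lambda(\omega_\Gamma)$. Let $Q(\Gamma)$ be the quotient of $\omega_\Gamma$ by the span of the elements $e^*(d\chi)$, where $\chi$ runs over $\Gamma^D(\fo)=\Hom(\Gamma,\Gm)$. This is the cokernel of the linearized Hodge--Tate map. Fargues \cite{Far11} gives a much better bound for it than the one below, namely $p^{1/(p-1)}$ for odd $p$. Any bound independent of the order of $\Gamma$ is enough for us, and such a bound has an elementary proof.

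\begin{prop}\label{prop:bound}
If $\Gamma(F)$ is generated by $n$ elements, then $\lambda(Q(\Gamma))\le2n$. In particular $p^{2n}$ kills $Q(\Gamma)$.
\end{prop}

\begin{proof}
We use two standard facts. First, an exact sequence $0\to\Gamma'\to\Gamma\to\Gamma''\to0$ gives an exact sequence $0\to\omega_{\Gamma''}\to\omega_\Gamma\to\omega_{\Gamma'}\to0$. Indeed, the co-Lie complex of $\Gamma$ is a generically acyclic two-term complex of free modules, so it resolves $\omega_\Gamma$ (see \cite{Far10}). Every character of $\Gamma'$ extends to $\Gamma$, because $\Gamma^D(\fo)=\Gamma^D(F)$. Hence $Q(\Gamma'')\to Q(\Gamma)\to Q(\Gamma')$ is exact, and
\begin{equation}\label{eq:subadd}
\lambda(Q(\Gamma))\le\lambda(Q(\Gamma'))+\lambda(Q(\Gamma'')).
\end{equation}

Second, by Tate and Oort \cite{TO70}, a group $\Delta$ of order $p$ is $\Spec\fo[y]/(y^p-ay)$, where $y$ generates the Teichm\"uller eigenspace for $\mathbb F_p^\times$ in the augmentation ideal. One has $d(\Delta)=v(a)$ and $d(\Delta^D)=1-d(\Delta)$. A homomorphism $\Delta\to\Delta'$ which is generically an isomorphism is given by $y'=by$ with $b\neq0$, so that $b^{p-1}a=a'$. Therefore
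\begin{equation}\label{eq:TO}
0\le\lambda\bigl(\operatorname{coker}(\omega_{\Delta'}\to\omega_\Delta)\bigr)\le v(b)\le d(\Delta')-d(\Delta).
\end{equation}
For a nontrivial character $\Delta\to\mu_p$ this gives $\lambda(Q(\Delta))\le1-d(\Delta)$. Of course $\lambda(Q(\Delta))\le d(\Delta)$ as well.

Filtering $\Gamma$ by closures of subgroups of $\Gamma(F)$ and using \eqref{eq:subadd}, we may assume that $\Gamma(F)$ is cyclic, of order $p^r$. Let $\Gamma_i$ be the closure of the subgroup of order $p^i$, and put $\Delta_i=\Gamma_i/\Gamma_{i-1}$ and $d_i=d(\Delta_i)$. By what precedes,
\[
\lambda(Q(\Gamma))\le\sum_{i=1}^r\min(d_i,1-d_i).
\]
It now suffices to prove that
\begin{equation}\label{eq:half}
\sum_{d_i\le1/2}d_i\le1,
\end{equation}
since the same inequality for $\Gamma^D$ reads $\sum_{d_i\ge1/2}(1-d_i)\le1$.

Multiplication by $p$ induces homomorphisms $\Delta_{i+1}\to\Delta_i$ which are generically isomorphisms. So $d_1\ge\dots\ge d_r$ by \eqref{eq:TO}, and the indices with $0<d_i\le1/2$ form an interval. If it is empty, \eqref{eq:half} is clear. Otherwise we replace $\Gamma$ by the corresponding subquotient, and assume $1/2\ge d_1\ge\dots\ge d_r>0$.

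The submodules $\omega_{\Gamma/\Gamma_{i-1}}$ form a decreasing filtration of $\omega_\Gamma$ with graded pieces $\omega_{\Delta_i}$. The endomorphism $[p]$ of $\Gamma$ acts on $\omega_\Gamma$ as the scalar $p$. It moves this filtration by one step, and on graded pieces it induces the maps $\omega_{\Delta_i}\to\omega_{\Delta_{i+1}}$ coming from $\Delta_{i+1}\to\Delta_i$. By \eqref{eq:TO},
\[
\lambda(\omega_\Gamma/p\,\omega_\Gamma)\le d_1+\sum_{i=1}^{r-1}(d_i-d_{i+1})=2d_1-d_r<1.
\]
Hence $\omega_\Gamma$ has no summand $\fo/a$ with $v(a)\ge1$. It is therefore killed by $p$, and $\sum_id_i=\lambda(\omega_\Gamma)=\lambda(\omega_\Gamma/p\,\omega_\Gamma)<1$. This proves \eqref{eq:half}.
\end{proof}

\end{document}
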